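\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\reg}{\mathit{reg}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\until}{\mathbin{\mathcal U}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Au}{\mathcal A}
\newcommand{\Pp}{\mathcal P}

\title{Checking Real-Time Properties within Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over infinite behaviors, model checking timed automata against Metric Temporal
Logic (MTL) is undecidable. This paper shows that fairness removes the
undecidability, with no restriction on the formula or on the finite runs of the
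system. Precisely, it is decidable whether a timed automaton is \emph{fairly
correct} for an MTL formula, and even for a one-clock alternating timed automaton
with a parity condition. A fairly correct system can always be implemented by a
timed automaton whose strongly fair runs satisfy the property. Both results come
from an exact finite-state behavior abstraction. The same abstraction shows that
ordinary MTL model checking is decidable on the behaviors whose \emph{long-run
average} number of events per time unit is at most a given bound. Under a finitary
form of fairness, it handles specifications with any number of clocks.
\end{abstract}

\section{Introduction}

A liveness property of a concurrent system usually holds only after unreasonable
schedules have been set aside. Ultes-Nitsche and Wolper \cite{UW01} proposed to
avoid choosing a particular fairness condition. They called a property
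\emph{satisfied within fairness} if every finite run can be continued so as to
satisfy it, a notion that originates in work on real time \cite{Hen92}. For
finite-state systems they showed that this is decidable, that it guarantees a
fair implementation, and that it can be checked on suitable abstractions.
Varacca and V\"olzer \cite{VV06,VV12} later gave a general definition of fairness
assumptions, as the topologically large sets of behaviors, and called a system
\emph{fairly correct} if it is correct under one of them. For finite-state
systems these notions change the meaning of a problem that was decidable anyway.
One would like to know whether they also bring new verification problems within
reach.

Real-time systems are a natural test. Their standard model is the timed automaton
\cite{AD94}, and the standard real-time extension of linear temporal logic is
Metric Temporal Logic \cite{Koy90}. Over finite timed words, MTL and one-clock
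alternating timed automata are decidable \cite{OW07,LW08}. Over infinite timed
words, which liveness requires, both are undecidable \cite{OW06,ADOW05,LW08}.
Decidability has been recovered in two ways. One is to restrict the
specification: by forbidding punctual intervals \cite{AFH96}, by allowing only
safety properties or certain weak acceptance conditions \cite{OW07,PW12}, or by
limiting where punctual intervals occur \cite{BMOW07,HKMMP26}. The other is to
bound the number of events in \emph{every} time unit \cite{Wil94}, or to bound
time itself \cite{ORW09,JORW10}. Such bounds are not fairness assumptions, since
they discard finite runs and can hide safety violations. Almost-sure and
topological semantics for timed automata have been studied for untimed and
deterministic timed specifications \cite{BBB14}.

In this paper, we prove that fair correctness of timed automata is decidable for
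all of MTL, and for all one-clock alternating timed automata with parity
conditions (Theorem~\ref{main}). A simple fairness assumption is responsible:
infinitely often there is a \emph{lull}, a time window of a fixed length that
contains at most $N$ events. Between two lulls the system may be arbitrarily busy
for arbitrarily long. We cut behaviors at their lulls and obtain a finite
abstraction that is continuation-closed in the sense of \cite{UW01}, and on which
the specification becomes $\omega$-regular. It yields the decision procedure. It
also shows that fair correctness is the same as correctness under strong fairness
of an implementation that remembers a bounded amount of its past
(Theorem~\ref{implement}).

The abstraction has two further consequences, in which no topology appears.
First, the worst-case bound on the density of events in \cite{Wil94} can be
replaced by a bound on the long-run average (Theorem~\ref{rate}). Second, if the
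busy periods between lulls have bounded duration, then specifications with any
number of clocks become decidable (Theorem~\ref{finitary}). This contains both
the bounded-variability and the time-bounded case of language inclusion for timed
automata. We also locate the limits of these results. Undecidability returns with
a second clock in Theorem~\ref{main}, with an unspecified bound in
Theorem~\ref{rate}, or if fair correctness is weakened to the original notion of
\cite{UW01}.

Several ingredients are borrowed. The finite-word theorems of \cite{OW07,JORW10}
are used as black boxes. Observing an infinite system only when it returns to a
finite set of states is the idea behind finite attractors for probabilistic lossy
channels \cite{ABRS05}. Summarizing part of a parity game by the sets of outcomes
that a player can force is familiar from \cite{Wal01}. For finite graphs, the
analysis of fair correctness by bottom components and recurring finite paths is
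known \cite{VV06,VV12}.

\section{Introductory Examples}\label{examples}

Consider a timed version of the server of \cite{UW01}. When idle, it can
$\mathit{accept}$ a request, and it then sends a $\mathit{result}$ exactly one
time unit later. It can also $\mathit{lock}$ its resource and later
$\mathit{free}$ it. While it is busy or locked, it can $\mathit{reject}$ any
number of requests. Its behaviors thus have no bound on the number of events per
time unit.

The property $\Box\Diamond(\mathit{accept}\wedge\Diamond_{=1}\mathit{result})$ is
false, since the resource may stay locked. Only fairness is missing, and the
server is fairly correct for this property. Now consider
\[
\bigl(\Box(\mathit{reject}\Rightarrow
\Diamond_{=1}(\mathit{accept}\vee\mathit{reject}))
\wedge\Box\Diamond\mathit{free}\bigr)\Rightarrow\Box\Diamond\mathit{result},
\]
whose premise says that rejected clients retry after one time unit. The premise
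combines a punctual invariant with a recurrence, which is the source of the
undecidability in \cite{OW06}. Fair correctness is not the useful reading here,
because a fair scheduler is free to falsify the premise. One wants to check
\emph{all} behaviors that have infinitely many lulls, or all those within a given
average load. Theorems~\ref{calm} and~\ref{rate} do this.

A second system shows why we need fair correctness and not just satisfaction
within fairness. It performs $a$ and $b$ freely, with positive delays. Let
\[
\theta=\Box\Diamond_{=1}b\ \wedge\ \Box\Diamond a .
\]
Under $\theta$, an event at time $t$ causes a $b$ at $t+1,t+2,\dots$, and each
new $a$ must avoid all these instants. So $\theta$ has models, but in each of them
the number of events per time unit tends to infinity. Every finite run can be
continued to satisfy $\Diamond\theta$. Nevertheless, no timed automaton
implements $\Diamond\theta$ under strong fairness. Indeed, a timed automaton that
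has a time-divergent strongly fair run also has one with boundedly many events per
time unit: take a suitable lasso in its region graph, after adding a clock that
marks integer times.

\section{Preliminaries}

A \emph{timed word} is a finite or infinite sequence of \emph{events}
$(d_1,a_1)(d_2,a_2)\cdots$, with delays $d_i\in\mathbb R_{\ge0}$ and actions $a_i$
from a finite alphabet. Its timestamps are $t_i=d_1+\dots+d_i$, and we put $t_i=0$
for $i\le0$. The \emph{duration} of a finite word is the sum of its delays. An
infinite word is \emph{divergent} if $t_i\to\infty$. We write $\pre(X)$ for the
set of finite prefixes of words in $X$.

A \emph{timed automaton} \cite{AD94} has finitely many locations, one of them
initial, and finitely many clocks, initially $0$. Each edge has an action, a guard
and a set of clocks to reset. A guard is a conjunction of comparisons of a clock
with a natural number. To read $(d,a)$, the automaton adds $d$ to all clocks,
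takes an $a$-edge whose guard holds, and performs its resets. If accepting
locations are given, it is an acceptor of finite timed words.

A \emph{system} $\Sy$ is a timed automaton in which every edge has its own action,
so that runs can be identified with timed words. This loses nothing, since a
specification can read each edge as a label of our choice. The \emph{behaviors} of
$\Sy$ are its divergent infinite runs. They form a set $B$, which we assume to be
nonempty.

\begin{definition}
An \emph{alternating timed automaton} $\Au$ has a finite set $Q$ of states, an
initial state $q_0$, a finite set $Y$ of clocks, a \emph{priority} in $\mathbb N$
for each state, and a transition function $\delta$. Each $\delta(q,a)$ is a
positive Boolean combination of \emph{tests} and \emph{moves}. A test is $\true$,
$\false$ or a comparison of a clock with a natural number. A move is a pair
$(q',Z)$ with $q'\in Q$ and $Z\subseteq Y$.

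Acceptance is defined by a game that starts in $q_0$ with all clocks $0$. When
$(d,a)$ is read in state $q$, the clocks increase by $d$. Then Eve resolves the
disjunctions of $\delta(q,a)$ and Adam the conjunctions. At a test the play stops,
and Eve wins if the test holds. At a move $(q',Z)$ the clocks in $Z$ are reset and
the play goes on from $q'$ with the next event. Eve wins an infinite play if the
largest priority occurring infinitely often is even. The word is \emph{accepted}
if Eve has a winning strategy.
\end{definition}

For finite words, priorities are replaced by a set of accepting states, and Eve
wins a play that reaches the end of the word if it is then in one of them. The
finite-word languages are effectively closed under Boolean operations, without
additional clocks \cite{OW07,LW08}.

MTL formulas are built from $\true$ and actions with Boolean connectives and
operators $\until_I$, where $I$ is an interval with endpoints in
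$\mathbb N\cup\{\infty\}$. We use the pointwise semantics of \cite{OW06,OW07}:
$\xi\until_I\zeta$ holds at position $i$ if there is $j>i$ such that
$t_j-t_i\in I$, $\zeta$ holds at $j$, and $\xi$ holds strictly between $i$ and
$j$. A word satisfies a formula if the formula holds at position $1$. We write
$\Diamond_I\xi=\true\until_I\xi$, $\Box_I\xi=\neg\Diamond_I\neg\xi$ and
$\nxt_I\xi=\false\until_I\xi$, omitting $I=[0,\infty)$.

Every MTL formula is equivalent to a one-clock alternating timed automaton, by the
standard translation (see \cite{OW07}). The state for $\xi\until_I\zeta$ is
entered with a reset. At each later event it checks that either the clock is in
$I$ and $\zeta$ holds, or $\xi$ holds and the state is kept. This state has
priority $1$. The dual state, used for the negation, has priority $0$.

The \emph{finite-word problem for $k$ clocks} asks whether a timed automaton, with
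any number of clocks, and an alternating timed automaton with $k$ clocks accept a
common finite word. We use the following published results.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item The finite-word problem for one clock is decidable. It is not primitive
recursive, even for the special case of MTL satisfiability over finite words
\cite{OW07}. For two clocks it is undecidable \cite{AD94}.
\item The finite-word problem is decidable for any number of clocks, if only words
with positive delays and with duration below a given integer are considered
\cite{JORW10}.
\item Satisfiability of MTL over divergent infinite words is undecidable
\cite{OW06}.
\end{enumerate}
\end{theorem}

From now on, $\Sy$ is a system, $\Au$ is an alternating timed automaton, $\Pp$ is
the set of infinite words that $\Au$ accepts, and $c\ge1$ is an integer that
bounds all constants of $\Sy$ and $\Au$. Unless stated otherwise, $\Au$ may have
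any number of clocks.

\begin{definition}
Let $w$ be a finite run of $\Sy$ of length $n$. Its \emph{ages} are
$g_j(w)=t_n-t_{n-j}$ for $j\ge0$. For $N\ge1$, list the values of the clocks of
$\Sy$ after $w$, together with $g_0(w),\dots,g_N(w)$. The \emph{region}
$\reg_N(w)$ records the location reached, which entries of the list exceed $c$,
the integer parts of the other entries, and the order (with equalities) of their
fractional parts.
\end{definition}

Since $g_0=0$, the region also records which of these entries are integers. We
need a form of the region bisimulation that preserves all timing relations in a
continuation, whether or not $\Sy$ measures them. The proof uses automorphisms of
time, as in \cite{BL12}.

\begin{lemma}\label{transfer}
Let $\reg_N(w)=\reg_N(w')$, and let $wu$ be a finite or infinite run. There is a
run $w'u'$ such that $u'$ has the same actions as $u$ and, for prefixes $v$ of $u$
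and $v'$ of $u'$ of equal length:
\begin{enumerate}
\item $\reg_N(wv)=\reg_N(w'v')$;
\item for $j\le N+|v|$, the ages $g_j(wv)$ and $g_j(w'v')$ compare in the same way
with $0,1,\dots,c$;
\item the durations of $v$ and $v'$ compare in the same way with every integer.
\end{enumerate}
In particular, whether a finite run lies in $\pre(B)$ depends only on its region.
\end{lemma}

\begin{proof}
Measure time from the end of $w$, respectively $w'$. For each entry $s\le c$ in
the list of $w$, with corresponding entry $s'$ for $w'$, put $f(-s)=-s'$. Since
the regions are equal, $f$ extends to an increasing bijection of $\mathbb R$ with
$f(0)=0$ and $f(t+1)=f(t)+1$: translate the given points into $(-1,0]$,
interpolate linearly, and extend periodically. For every integer $m$, the
differences $t-s$ and $f(t)-f(s)$ compare with $m$ in the same way. Obtain $u'$
by applying $f$ to the timestamps of $u$. This gives (3).

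Each clock value of $\Sy$ along $u$, and each age in (2), is the difference between
the current time and an earlier instant. If this instant is $-s$ for an entry
$s>c$, the difference exceeds $c$ on both sides. Otherwise the instants on the two
sides correspond under $f$. Hence the same guards hold, and (2) follows. Finally,
the order of the fractional parts of two values is determined by their integer
parts and by comparing their difference with an integer. This gives (1).
\end{proof}

As usual, regions can be tracked by a deterministic timed automaton $R_N$. Its
clocks are those of $\Sy$ and $N$ more, which are reset in rotation and measure
the time since each of the last $N$ events. Its location after $w$ consists of
$\reg_N(w)$ and $|w|\bmod N$. Its guards compare every clock with $0,\dots,c$.
Together with the action and the old region, this determines the new region. We
keep only the regions from which a divergent run exists, which is decidable
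\cite{AD94}. The finite words that $R_N$ can read are then exactly those of
$\pre(B)$.

\section{Fair Correctness and Lulls}

We first consider the notion of \cite{UW01}.

\begin{definition}
A set $X$ of behaviors satisfies $\Pp$ \emph{within fairness} if
$\pre(X\cap\Pp)=\pre(X)$.
\end{definition}

\begin{theorem}
It is undecidable whether the behaviors of a system satisfy an MTL formula within
fairness.
\end{theorem}

\begin{proof}
Take the system whose behaviors are all divergent words. The truth of $\xi$ at a
position depends only on the suffix that starts there. So $\Diamond\xi$ is
satisfied within fairness if and only if $\xi$ is satisfiable, and
Theorem~\ref{known}(3) applies.
\end{proof}

In real time this notion is therefore not decidable and, by
Section~\ref{examples}, does not guarantee an implementation. The notion of
\cite{VV06,VV12} is stronger.

\begin{definition}
A set $U\subseteq\pre(B)$ is \emph{cofinal} if every word of $\pre(B)$ is a prefix
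of a word of $U$. A set $X\subseteq B$ is \emph{large} if there are countably many
cofinal sets such that $X$ contains every behavior that has a prefix in each of
them. The system $\Sy$ is \emph{fairly correct} for $\Pp$ if $B\cap\Pp$ is large.
\end{definition}

The large sets are the comeager subsets of $B$, in the topology whose basic open
sets are given by fixing a finite prefix. Equivalently, a scheduler can force the
behavior into $X$ if it is given control infinitely often, each time for finitely
many steps of its choice \cite{VV12}.

\begin{lemma}\label{baire}
A countable intersection of large sets is large. If $X$ is large, then
$\pre(X)=\pre(B)$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, let $U_1,U_2,\dots$ be the cofinal
sets. Starting from any word of $\pre(B)$, extend it in round $i$ to a word of
$U_i$, and then to a word of $\pre(B)$ of duration at least $i$. The limit is a
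behavior in $X$.
\end{proof}

\begin{remark}
Fair correctness thus implies satisfaction within fairness. The converse holds if
$\Pp$ is a countable intersection of open sets, as is the first property of
Section~\ref{examples}. For safety properties both notions coincide with ordinary
satisfaction.
\end{remark}

\begin{definition}
Let $N\ge1$. A finite run $w$ is \emph{quiet}, or ends in a \emph{lull}, if
$g_N(w)>c$. A behavior is \emph{$N$-calm} if it has infinitely many quiet
prefixes, that is, if $t_n-t_{n-N}>c$ for infinitely many $n$. The set of $N$-calm
behaviors is $B_N$.
\end{definition}

An infinite run with infinitely many quiet prefixes is necessarily divergent. The
next lemma says that calmness is a fairness assumption.

\begin{lemma}\label{lull}
One can compute $N_0$, exponential in the size of $\Sy$ and $c$, such that for
$N\ge N_0$ every word of $\pre(B)$ has a quiet proper extension in $\pre(B)$. For
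such $N$, the set $B_N$ is large.
\end{lemma}

\begin{proof}
Add to $\Sy$ a clock $z$ that is never reset, and let $N_0$ be the number of pairs
of a location and an Alur--Dill clock region for the bound $c$. Given
$w\in\pre(B)$, start $z$ at $0$ at the end of $w$. Since behaviors diverge, there
is $u$ of duration greater than $c$ with $wu\in\pre(B)$. Both conditions depend
only on the location and clock region reached. A shortest path in the region graph
therefore gives such a $u$ with $|u|\le N_0$. Then $g_N(wu)$ is at least the
duration of $u$, so $wu$ is quiet. Consequently, for each $m$, the quiet words of
$\pre(B)$ of length at least $m$ form a cofinal set.
\end{proof}

We can now state the main result. Its proof occupies the next three sections.

\begin{theorem}\label{main}
It is decidable whether a system is fairly correct for an MTL formula, or for a
one-clock alternating timed automaton. More generally, for every $k\ge1$, fair
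correctness for $k$-clock alternating timed automata and the finite-word problem
for $k$ clocks are Turing reducible to each other in elementary time. Fair
correctness is not primitive recursive for MTL, and it is undecidable for two
clocks.
\end{theorem}

\section{Behavior Abstractions}

Fix $N\ge1$. Our abstraction replaces everything that happens between two lulls by
one letter.

\begin{definition}
A \emph{cut} is the empty word or a quiet word of $\pre(B)$. A \emph{block after}
$w\in\pre(B)$ is a nonempty word $u$ such that $wu$ is a cut, and $wv$ is not a
cut for any nonempty proper prefix $v$ of $u$.
\end{definition}

Every cut and every calm behavior splits uniquely into blocks. Inside a block, the
different plays of $\Au$ can hold unboundedly many different clock values. At a
cut, each value either exceeds $c$ or is the age of one of the last $N$ events,
and so it has a name from a finite set.

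Formally, an \emph{address} is a pair $k=(q,\alpha)$ with $q\in Q$ and
$\alpha:Y\to\{0,\dots,N\}$. The address of a position in a play consists of its
state and, for each clock $y$, the number $\alpha(y)$ of events read since $y$ was
last reset, truncated at $N$. The initial address is $k_0=(q_0,0)$. At each move,
$\alpha(y)$ becomes $0$ if $y$ is reset, and $\min(N,\alpha(y)+1)$ otherwise. If a
play has address $(q,\alpha)$ after a cut $w$, then for every clock $y$,
\begin{equation}\label{address}
\text{the value of $y$ equals $g_{\alpha(y)}(w)$, or both exceed $c$.}
\end{equation}
Indeed, equality holds if $\alpha(y)<N$. If $\alpha(y)=N$, then $w$ is nonempty,
hence quiet, and $y\ge g_N(w)>c$.

\begin{definition}
Let $u$ be a block after $w$, and let $k=(q,\alpha)$ be an address. The
\emph{block game} from $k$ is the game of $\Au$ on $u$, started with address $k$
and clock values $y=g_{\alpha(y)}(w)$. A play that is not stopped by a test has an
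\emph{outcome} $(k',p)$, where $k'$ is its last address and $p$ is the largest
priority of a state that it enters. Eve \emph{forces} a set $O$ of outcomes from
$k$ if she has a strategy under which every play stops at a true test or has its
outcome in $O$.

The \emph{profile} $\pi$ of the block is the set of pairs $(k,O)$ such that Eve
forces $O$ from $k$. Its \emph{type} is $(\reg_N(w),\pi,\reg_N(wu))$.
\end{definition}

\begin{definition}
The \emph{abstract system} is the finite graph $G$ whose vertices are the regions
of cuts. Its edges are the types $(r,\pi,r')$ of blocks after cuts, leading from
$r$ to $r'$. Its initial vertex is the region of the empty word. The
\emph{abstraction} $h$ maps each cut and each calm behavior to the sequence of the
types of its blocks.
\end{definition}

Each image under $h$ is a path from the initial vertex. We show that $h$ is
continuation-closed: whatever can happen after $h(w)$ in $G$ can happen after $w$
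in $\Sy$.

\begin{lemma}\label{lift}
If some block has type $(r,\pi,r')$, then after every cut with region $r$ there is
a block of this type with the same sequence of actions. Consequently, let $w$ be a
cut and $z$ a path of $G$ from $\reg_N(w)$. Then $h(w)z$ is the image of an
extension of $w$, which is a cut if $z$ is finite and a calm behavior if $z$ is
infinite.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{transfer} to the given block. By (1), the result is a block and
ends in $r'$. In a block game, every clock value tested at the $i$th event is an
age $g_j$ with $j\le N+i$, where $j$ depends only on the initial address and on
the resets made. By (2), corresponding tests have the same truth value. The block
games are thus identical, and so are the profiles. The second claim follows by
realizing the edges of $z$ one after another.
\end{proof}

\begin{lemma}\label{compute}
The graph $G$ can be computed from $\Sy$, $\Au$, $c$ and $N$ in elementary time,
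with an oracle for the finite-word problem for $|Y|$ clocks.
\end{lemma}

\begin{proof}
We explore $G$ from its initial vertex. Given a vertex $r$ and a candidate
$(r,\pi,r')$, it suffices by Lemma~\ref{lift} to decide whether some
$w\in\pre(B)$ is followed by a block $u$ of this type. We encode the pair $w,u$ as
the word $wu$ with marked actions. Each event of $u$ is marked $*$. Each event of
$w$ is marked with the number of later events of $w$, truncated at $N$.

Correctness of the marks is a regular condition on the actions. From $R_N$ we
therefore obtain a timed automaton $\mathcal C$ that accepts exactly the encodings
in which $w\in\pre(B)$, $\reg_N(w)=r$, $u$ is a block after $w$, and
$\reg_N(wu)=r'$.

For an address $k=(q,\alpha)$ and a set $O$ of outcomes, define an alternating
automaton $\Au_{k,O}$ on finite words, with clocks $Y$. While it reads $w$, it
resets $y$ at every event whose mark is at least $\alpha(y)$. The last such event
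is number $|w|-\alpha(y)$, and there is none if this number is not positive. In
both cases $y=g_{\alpha(y)}(w)$ at the end of $w$. On $u$, the automaton simulates
$\Au$ from $q$ and keeps the current address and the largest priority entered in
its state. Its accepting states are those whose outcome is in $O$. Thus it accepts
an encoding exactly when Eve forces $O$ from $k$.

Intersect the automata $\Au_{k,O}$ for $(k,O)\in\pi$ with the complements of those
for $(k,O)\notin\pi$. The result still has the clocks $Y$. It accepts a word in
common with $\mathcal C$ if and only if $(r,\pi,r')$ is an edge. The number and
the size of these queries are elementary.
\end{proof}

\section{Preservation of Linear Properties}

We next translate the property to the abstract level.

\begin{lemma}\label{preserve}
From $G$ and $\Au$ one can compute, in elementary time, a complete deterministic
parity automaton $D$ over the edges of $G$ such that, for all $x\in B_N$,
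\[
x\in\Pp\quad\text{if and only if}\quad D\text{ accepts }h(x).
\]
\end{lemma}

\begin{proof}
Consider the following game on an infinite sequence of edges. It starts at the
address $k_0$. At an address $k$, when the next edge has profile $\pi$, Eve chooses
$O$ with $(k,O)\in\pi$. Adam then chooses $(k',p)\in O$, and the play goes on from
$k'$. A player who cannot choose loses. Eve wins an infinite play if the largest
$p$ chosen infinitely often is even. This is the acceptance game of an untimed
alternating parity automaton whose states are the outcomes. We let $D$ be an
equivalent deterministic parity automaton \cite{MS95,Tho97}.

It remains to show that Eve wins on $x$ if and only if she wins on $h(x)$. By
\eqref{address}, the game on $x$ between two consecutive cuts is the block game
from the current address, because values above $c$ satisfy the same tests until
they are reset.

Suppose that $\sigma$ is a winning strategy on $x$. While playing on $h(x)$, Eve
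maintains a play on $x$ that follows $\sigma$ up to the current cut and has the
current address $k$. She chooses the set $O$ of outcomes of all its continuations
through the next block that follow $\sigma$. No such continuation stops at a false
test, so $(k,O)$ is in the profile. When Adam chooses an outcome, she extends her
play by a continuation with this outcome. If this goes on forever, the play on $x$
follows $\sigma$ and is won by Eve. Blocks are finite, so its largest recurring
priority is the largest recurring $p$. Hence she wins on $h(x)$.

Conversely, suppose that Eve has a winning strategy on $h(x)$. At each cut of $x$
she takes the set $O$ that it prescribes, and plays through the block so as to
force $O$. If the play stops, she has won. Otherwise she treats its outcome as
Adam's choice. For an infinite play, the largest recurring priorities again agree.
\end{proof}

Let $H$ be the reachable part of the product of $G$ and $D$, with the priorities
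of $D$. An infinite path of $H$ is \emph{accepting} if its largest recurring
priority is even. Each cut and each calm behavior determines a path from the
initial vertex of $H$, which we call \emph{its path}. By Lemma~\ref{preserve}, a
calm behavior is in $\Pp$ exactly when its path is accepting. By Lemma~\ref{lift},
every continuation of the path of a cut is the path of an extension of this cut.

\begin{theorem}\label{calm}
Given $\Sy$, a one-clock $\Au$, $c$ and $N$, it is decidable whether
$B_N\subseteq\Pp$, whether $B_N\cap\Pp\ne\emptyset$, and whether $B_N$ satisfies
$\Pp$ within fairness.
\end{theorem}

\begin{proof}
The graph $H$ is computable by Theorem~\ref{known}(1) and Lemmas~\ref{compute}
and~\ref{preserve}. The first two questions ask whether every, respectively some,
infinite path from its initial vertex is accepting. Every prefix of a calm
behavior extends to a cut of that behavior. Hence the third question asks whether
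every vertex of $H$ that starts an infinite path starts an accepting one.
\end{proof}

\section{Preservation of Fair Correctness}

Let $N\ge N_0$. By Lemma~\ref{lull}, every word of $\pre(B)$ extends to a cut, and
every vertex of $H$ has a successor. A \emph{bottom component} of $H$ is a
strongly connected component that no edge leaves. It is \emph{even} if its largest
priority is even.

\begin{lemma}\label{bottom}
For $N\ge N_0$, the system $\Sy$ is fairly correct for $\Pp$ if and only if every
bottom component of $H$ is even.
\end{lemma}

\begin{proof}
For $m\ge1$, let $U_m$ be the set of cuts whose path visits every vertex of some
bottom component at least $m$ times. Every finite path of $H$ can be continued in
this way, so $U_m$ is cofinal by Lemma~\ref{lift}. The set $X$ of behaviors with a
prefix in every $U_m$ is therefore large. Each $x\in X$ is calm, and the vertices
that its path visits infinitely often form a bottom component.

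If all bottom components are even, then $X\subseteq\Pp$, and $\Sy$ is fairly
correct. Otherwise, choose a cut $w$ whose path ends in a bottom component that is
not even. No behavior in $X\cap\Pp$ extends $w$. By Lemma~\ref{baire}, $X\cap\Pp$
is not large, and hence neither is $B\cap\Pp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N=N_0$. Lemmas~\ref{compute}, \ref{preserve} and~\ref{bottom} reduce fair
correctness to the finite-word problem with the same number of clocks, in
elementary time. For one clock, and hence for MTL, decidability follows from
Theorem~\ref{known}(1).

Conversely, let $\mathcal C$ and $\Au'$ form an instance of the finite-word
problem. Add to $\mathcal C$ a new location with an unguarded loop, and an
unguarded edge to it from each accepting location. Label the new edges $\$$, and
view the result as a system. Let $\Pp$ say that either $\$$ never occurs, or
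$\Au'$ rejects the word before the first $\$$. An automaton for the second
alternative runs the complement of $\Au'$, and at the first $\$$ stops with
$\true$ or $\false$ according to its state. No further clock is needed. If
$\mathcal C$ and $\Au'$ accept no common word, then $B\subseteq\Pp$. Otherwise
some word of $\pre(B)$ has no extension in $\Pp$, and the system is not fairly
correct.

For an MTL formula $\xi$, let $\mathcal C$ accept all nonempty words. Then $\Pp$ is
expressed by $\neg(\xi'\wedge\Diamond\$)$, where $\xi'$ is obtained by adding the
conjunct $\neg\$$ to the right argument of each $\until_I$ in $\xi$. The two lower
bounds now follow from Theorem~\ref{known}(1).
\end{proof}

\section{Implementing Fairly Correct Systems}

We now show that fair correctness can be achieved by an ordinary fairness
condition. An edge of a timed automaton is \emph{enabled} after a finite run if it
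can be taken next, after some delay. An infinite run is \emph{strongly fair} if
every edge that is enabled infinitely often is taken infinitely often.

A \emph{step} of $R_M$ is a triple consisting of the region before an event, its
action, and the region after it. Let $I_M$ be the deterministic timed automaton
obtained from $R_M$ by also recording the last $M$ steps in the location (fewer at
the start). It reads exactly the finite words of $\pre(B)$, and its divergent runs
read exactly the behaviors of $\Sy$. It depends on the property only through the
numbers $c$ and $M$.

\begin{theorem}\label{implement}
For $\Au$ with any number of clocks, the following are equivalent.
\begin{enumerate}
\item $\Sy$ is fairly correct for $\Pp$.
\item For all sufficiently large $M$, every strongly fair run of $I_M$ is
divergent and satisfies $\Pp$.
\item For some $M$, every divergent strongly fair run of $I_M$ satisfies $\Pp$.
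\end{enumerate}
If $\Au$ has one clock, a sufficient value of $M$ can be computed.
\end{theorem}

\begin{proof}
Clearly (2) implies (3). Assume (3). For an edge $e$ of $I_M$ and $m\ge1$, consider
the words of $\pre(B)$ that have taken $e$ at least $m$ times, or after which $e$
can never be taken again. They form a cofinal set. A behavior with a prefix in
each of these sets is strongly fair. This gives (1).

Assume (1), and let $N=N_0$. For each vertex $r$ of $G$ we choose a nonempty path
$z_r$ from $r$ with the following property: when followed in $H$ from any vertex
$(r,s)$, it visits all vertices of some bottom component. To construct it, treat
these vertices $(r,s)$ one at a time. Follow the path built so far from $(r,s)$,
and prolong it so that it reaches a bottom component and visits all of it. By
Lemma~\ref{lift}, there is a number $m_r$ such that $z_r$ can be realized with
$m_r$ events after every cut with region $r$. For one clock it can be found by
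trying each length in the queries of Lemma~\ref{compute}. Let
$M\ge N+\max_r m_r$.

Let $x$ be a strongly fair run of $I_M$, and let $J$ be the set of locations that
it visits infinitely often. No run of $I_M$ leaves $J$. Indeed, suppose that some
run passes from $\ell\in J$ to $\ell'$ in one event. By Lemma~\ref{transfer},
applied with $M$, the same step is possible whenever $x$ is in $\ell$. So some edge
from $\ell$ to $\ell'$ is enabled infinitely often, and $\ell'\in J$.

Take a prefix of $x$ that ends in $J$. Extend it to a nonempty cut $w$, say with
region $r=\reg_N(w)$, and then by a word $u$ of $m_r$ events that realizes $z_r$.
The location reached is in $J$, and it records all the steps of $u$. Hence $x$ has
infinitely many prefixes $w'u'$ in which $u'$ makes the same steps as $u$. These
steps determine the regions $\reg_N$ before and after each event, and so the cuts.
Since $N+m_r\le M$, they also determine the truth of every test in the block
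games. Thus $w'$ is a cut and $h(w'u')=h(w')z_r$.

It follows that $x$ is a calm behavior and that $z_r$ occurs infinitely often in
$h(x)$. The first occurrence takes the path of $x$ into a bottom component of $H$.
Each later occurrence visits all its vertices. This component is even by
Lemma~\ref{bottom}, so $x\in\Pp$.
\end{proof}

\section{Improving the Results}

A designer may know nothing about lulls and still know the average load of the
system. We define the \emph{rate} of a behavior as $\liminf_n n/t_n$. A bound on
the rate allows bursts of any size. By the proof of Lemma~\ref{lull}, a bound of at
least $N_0/c$ excludes no word of $\pre(B)$.

A behavior that is not $N$-calm satisfies $t_n\le cn/N+O(1)$, so its rate is at
least $N/c$. Theorem~\ref{calm} therefore gives a sufficient condition for
correctness under a bound on the rate. An exact test needs more, because a calm
counterexample may need long bursts so often that its rate is too high.

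\begin{theorem}\label{rate}
Given a system, an MTL formula or a one-clock alternating timed automaton, and a
rational $\rho\ge0$, it is decidable whether all behaviors of rate at most $\rho$
satisfy the specification. The answer is the same if the rate is defined with
$\limsup$.
\end{theorem}

\begin{proof}
We first make the passage of time visible. Add to $\Sy$ a clock $z$. At each
location add a \emph{tick} loop, with guard $z=1$, that resets $z$. Add $z<1$ to
the guards of the original edges. The behaviors of $\Sy$ correspond bijectively to
those behaviors of the new system that have infinitely many original events, by
inserting a tick at each positive integer time. Modify $\Au$ so that it keeps its
state on ticks, and take its union with a clockless automaton that accepts the
words with finitely many original events. Violations in the two systems now
correspond. We work with the new system and automaton.

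Give each original event the \emph{weight} $1$ and each tick the weight $-\rho$.
A prefix with $n$ original events and $\tau$ ticks has length $\lambda=n+\tau$ and
weight $W=n-\rho\tau$. Its duration lies in $[\tau,\tau+1)$, and $W/\lambda$ is the
increasing function $(s-\rho)/(s+1)$ of $s=n/\tau$. Hence the original behavior has
rate at most $\rho$ if and only if $\liminf W/\lambda\le0$ along its prefixes. The
same holds with $\limsup$ on both sides.

Choose an integer $N\ge(\rho+1)(c+1)+1$, and put $b=\rho N+1$. If a prefix of length
at least $N$ is not quiet, its last $N$ events lie within $c$ time units. At most
$c+1$ of them are ticks, so their total weight is at least $1$. Consider a block,
or a nonempty prefix of a block, with $m$ events. Its first $m-1$ events contain
$\lfloor(m-1)/N\rfloor$ consecutive groups of this kind, and at most $N$ events
remain. Therefore
\begin{equation}\label{weight}
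\text{its weight is at least}\quad
\lfloor(m-1)/N\rfloor-\rho N\ \ge\ m/N-b .
\end{equation}
The same bound holds for the $m$ events that follow the last cut of a behavior
that is not calm.

For an edge $e$ of $G$, let $\mu(e)$ be the least weight of a block of type $e$.
This number exists and is computable. Indeed, by letting the automaton
$\mathcal C$ of Lemma~\ref{compute} count, we can decide whether there is a block of
type $e$ with given numbers of original events and of ticks. We enumerate these
pairs until a block is found, say of weight $W_0$. By \eqref{weight}, a lighter
block has at most $N(W_0+b)$ events, so finitely many further queries determine
$\mu(e)$. Give the edges of $H$ these weights. We claim that there is a violation
of rate at most $\rho$ if and only if
\begin{quote}
$(*)$\quad $H$ has a strongly connected subgraph $C$ whose largest priority is odd
and that contains a cycle of weight at most $0$.
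\end{quote}
Since $(*)$ is decidable, the claim proves the theorem.

Assume $(*)$. Follow a path to the cycle. Then, for $i=1,2,\dots$, go $i$ times
around the cycle and once along a fixed closed walk in $C$ through all its
vertices. By Lemma~\ref{lift}, each edge $e$ of this path can be realized by a
block of weight $\mu(e)$ whose length depends only on $e$. The resulting behavior
violates the specification, and its prefixes satisfy $W\le O(\sqrt\lambda)$. So
even $\limsup W/\lambda\le0$, which also accounts for the last sentence of the
theorem.

Conversely, let $x$ be a violation with $\liminf W/\lambda\le0$. For a prefix of
$x$ that contains exactly $j$ complete blocks, \eqref{weight} gives
\begin{equation}\label{first}
W\ \ge\ \lambda/N-(j+1)b .
\end{equation}
Hence $j$ is unbounded and $x$ is calm. The edges that its path takes infinitely
often form a strongly connected subgraph $C$ whose largest priority is odd. Suppose
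that all cycles of $C$ have positive weight. A walk in $C$ decomposes into simple
cycles and one simple path. Each block weighs at least as much as its edge, and an
incomplete block weighs at least $-b$. So there are constants $\varepsilon>0$ and
$b'$ such that, for all prefixes of $x$,
\begin{equation}\label{second}
W\ \ge\ \varepsilon j-b' .
\end{equation}
Adding $\varepsilon$ times \eqref{first} to $b$ times \eqref{second} gives
$(\varepsilon+b)W\ge\varepsilon\lambda/N-\varepsilon b-bb'$. Thus
$\liminf W/\lambda>0$, a contradiction. Hence $(*)$ holds.
\end{proof}

The bounds in Theorems~\ref{calm} and~\ref{rate} must be given. To show this we use
an idea from \cite{ADOW05,OW06,LW08}: a simulation with insertion errors that stays
within bounded space is eventually free of errors.

\begin{theorem}
It is undecidable whether an MTL formula has a divergent model of finite rate, and
whether it has a model that is $N$-calm for some $N$.
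\end{theorem}

\begin{proof}
It is undecidable whether a deterministic Turing machine, started in state $s_0$ on
the first cell of a blank one-way tape, ever returns to this configuration. Indeed,
any machine can be made to erase its tape and restart exactly when it halts. Write
configurations as rows of letters separated by $\#$. Each letter is a tape symbol
or a pair of a state and a tape symbol. Let $0$ be the blank. Let $f(a,b,d)$ be
the next content of a cell that holds $b$ and has neighbors $a$ and $d$. We put
$f(a,\#,d)=\#$, so that a head moving onto $\#$ disappears. Take the conjunction of
\begin{align*}
&\Box\bigl(\nxt_{(0,\infty)}\true\wedge\Diamond_{=1}\true\bigr),
\qquad\Box\bigl(\#\Rightarrow(\neg\#)\until_{=1}\#\bigr),\\
&\Box\bigl((a\wedge\nxt(b\wedge\nxt d))\Rightarrow
\nxt\Diamond_{=1}f(a,b,d)\bigr)\quad\text{for all letters }a,b,d,\\
&\Box\Diamond\bigl(\#\wedge\nxt((s_0,0)\wedge(0\until\#))\bigr).
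\end{align*}
If the machine returns, its computation is periodic and uses bounded space.
Writing one row per time unit, with evenly spaced events, gives a model of finite
rate. Every model of finite rate is $N$-calm for some $N$.

Now take an $N$-calm model. For $i\ge2$, the first conjunct gives a unique $p_i$
with $t_{i+p_i}=t_i+1$. As timestamps increase strictly, $p_{i+1}\ge p_i$. If
$p_i\to\infty$, then $t_{i+N}-t_i\le1\le c$ for all large $i$, contrary to calmness.
So $p_i$ is eventually constant. From then on all rows have the same length, and
each is obtained from the previous one by $f$. The last conjunct provides two
initial rows in this part. The head cannot have disappeared between them, so the
machine returns.
\end{proof}

Finally, the restriction to one clock can be lifted if fairness is made finitary,
in the spirit of \cite{AH98}. The \emph{busy time} of a block is its duration
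without its last delay. For $\Delta\in\mathbb N$, let $B_{N,\Delta}$ be the set of
$N$-calm behaviors whose blocks all have busy time at most $\Delta$. These
behaviors still have no bound on the number of events per time unit.

\begin{theorem}\label{finitary}
Let $\Sy$ be a system whose delays are all positive, and let $\Au$ have any number
of clocks. Given $c$, $N$ and $\Delta$, it is decidable whether
$B_{N,\Delta}\subseteq\Pp$.
\end{theorem}

\begin{proof}
Build $G$ using only blocks of busy time at most $\Delta$. By
Lemma~\ref{transfer}(3), Lemma~\ref{lift} holds for these blocks. So the infinite
paths from the initial vertex are exactly the images of $B_{N,\Delta}$, and the
proof of Lemma~\ref{preserve} applies unchanged. It remains to compute the edges.

In the query of Lemma~\ref{compute}, let $\mathcal C$ check the busy time with one
more clock. For each vertex $r$ that has been reached, find a cut $w_r$ with this
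region by following a path of $R_N$. By Lemma~\ref{lift}, each edge from $r$ is
realized after $w_r$. A last delay greater than $c$ can be replaced by $c+1$
without changing the type of a block. Hence it suffices to consider words whose
duration exceeds that of $w_r$ by at most $\Delta+c+1$. The query is then decidable
by Theorem~\ref{known}(2).
\end{proof}

In particular, inclusion in a nondeterministic timed B\"uchi automaton, which is
$\Pi^1_1$-hard in general \cite{AD94}, is decidable on $B_{N,\Delta}$. Behaviors
with a given bound on the number of events per time unit lie in $B_{N,c}$ for a
suitable $N$. A word of duration at most $\Delta$, padded with events whose delays
exceed $c$, has only blocks of busy time at most $\Delta$. So the theorem covers
the settings of both \cite{Wil94} and \cite{ORW09,JORW10} for this inclusion
problem.

\section{Conclusion}

The three results that Ultes-Nitsche and Wolper obtained for finite-state systems
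carry over to real time, once satisfaction within fairness is strengthened to fair
correctness. The property can be decided, it can be checked on a
continuation-closed finite abstraction, and it is achieved by a strongly fair
implementation. Here they hold for specifications whose ordinary model-checking
problem is undecidable. Under fairness, verification over infinite timed words
is equivalent to verification over finite ones. For MTL, a bound on the long-run
rate of events also suffices for decidability.

The procedures are not efficient, and for full MTL they cannot be, since they
solve the finite-word problem. Our results concern the pointwise semantics and
future operators. Moreover, our fair scheduler may choose delays exactly. We have
not treated the variant in which it may only choose open sets of delays, as in
\cite{BBB14}, although Theorems~\ref{calm}, \ref{rate} and~\ref{finitary} do not
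depend on this choice. That variant, and the use of lulls for controller
synthesis, are natural next questions.

\end{document}
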